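# A power series proof of the arithmeticity of Singh's fifteen hypergeometric groups in Sp(4)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a symplectic hypergeometric group $\Gamma(f,g)$ of degree four is arithmetic as soon as one Taylor coefficient of $g/f$ has absolute value at most 2, apart from trivial exceptions. Singh's theorem that fifteen such groups are arithmetic then follows by expanding rational functions to order at most four. The proof uses one commutator identity and Tits's theorem on powers of elementary matrices. It needs no computer, no Zariski density theorem, and none of the earlier arithmeticity criteria for Zariski dense groups.

## 1. Results

For integers $a,b$ write
$$[a,b]=X^4+aX^3+bX^2+aX+1.$$
Call a pair $f,g$ of such polynomials *admissible* if $f$ and $g$ are coprime and $\deg(f-g)=3$. Let $A,B$ be their companion matrices, and let $\Gamma(f,g)\subset \mathrm{SL}_4(\mathbb Z)$ be the group they generate. This group preserves a nondegenerate symplectic form $\Omega$ on $\mathbb Q^4$, unique up to a scalar ([BH]; see also [SV, §1]). It is called *arithmetic* if it has finite index in $\mathrm{Sp}_\Omega(\mathbb Z)$.

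**Theorem A** (Singh [S]). *The group $\Gamma(f,g)$ is arithmetic for each pair in the following table, and for each pair obtained from one of these by $X\mapsto -X$.*

| No. | $f$ | $g$ | Taylor expansion of $g/f$ |
|---|---|---|---|
| 1 (9) | $[0,2]$ | $[3,4]$ | $1+3X+\mathbf{2}X^2+\cdots$ |
| 2 (10) | $[2,3]$ | $[-2,2]$ | $1-4X+7X^2-6X^3-\mathbf{1}X^4+\cdots$ |
| 3 (11) | $[2,3]$ | $[-3,4]$ | $1-5X+11X^2-12X^3+\mathbf{1}X^4+\cdots$ |
| 4 (4) | $[2,3]$ | $[-2,3]$ | $1-4X+8X^2-8X^3+\mathbf{0}X^4+\cdots$ |
| 5 (12) | $[2,3]$ | $[-1,2]$ | $1-3X+5X^2-4X^3-\mathbf{1}X^4+\cdots$ |
| 6 (13) | $[2,3]$ | $[-1,1]$ | $1-3X+4X^2-2X^3-\mathbf{2}X^4+\cdots$ |
| 7 (14) | $[-1,2]$ | $[3,4]$ | $1+4X+6X^2+\mathbf{2}X^3+\cdots$ |
| 8 (15) | $[3,4]$ | $[0,-1]$ | $1-3X+4X^2-3X^3+\mathbf{2}X^4+\cdots$ |

The numbering is that of [S, Table 3]. The number in parentheses is that of the pair obtained by $X\mapsto -X$, so all fifteen pairs occur. The order of $f$ and $g$ does not affect the group, and we have reversed it in Nos. 1 and 7.

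We deduce Theorem A from the following criterion.

**Theorem B.** *Let $f,g$ be admissible, and write $g/f=1+\sum_{k\ge1}c_kX^k\in\mathbb Z[[X]]$. Suppose that $|c_k|\le 2$ for some $k\geq 1$ such that $f$ divides neither $X^k-1$ nor $X^k+1$. Then $\Gamma(f,g)$ is arithmetic.*

**Proof of Theorem A.** The pairs are admissible. In each row the bold coefficient has $|c_k|\le2$ and $k\le4$. Since $f$ is a monic quartic different from $X^4\pm1$, it does not divide $X^k\pm1$. The substitution $X\mapsto-X$ replaces $c_k$ by $(-1)^kc_k$, so Theorem B applies to all fifteen pairs. ∎

### Previous proofs

Singh [S] treats the eight rows separately. In each he computes the invariant form, finds an adapted basis, and exhibits words in $A,B$ lying in the four positive root groups. These computations were done in Maple, and one exponent exceeds $10^9$. He concludes with the Zariski density theorem of Beukers and Heckman [BH] and a theorem of Tits [T]. Detinko, Flannery and Hulpke [DFH] reproved thirteen of the fifteen cases by coset enumeration. Sahu's recent infinite families [Sa] take five of Singh's computations as input.

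Three general criteria are also known. Let $v$ be the last column of $A^{-1}B-1$.

- Singh and Venkataramana [SV, Theorem 1.1] prove arithmeticity when the leading coefficient of $f-g$ has absolute value at most 2. For admissible pairs this is the case $k=1$ of Theorem B. It covers none of the fifteen.
- Bajpai, Dona, Singh and Singh [BDSS, Proposition 1], following [SV, Remark 5.1], prove arithmeticity if some $\gamma\in\Gamma(f,g)$ has two properties: $\gamma v$ has last coordinate $\pm1$ or $\pm2$, and $v,\gamma v,\gamma^{-1}v$ are independent. This cannot apply to No. 4, where $v$ is divisible by 4.
- Bajpai, Dona and Nitsche [BDN, Lemma 1] prove that a Zariski dense subgroup of $\mathrm{Sp}_\Omega(\mathbb Z)$ is arithmetic if it contains two transvections with independent orthogonal directions.

The shortest proof of Theorem A that I can assemble from the literature checks one of the last two criteria on a suitable word for each row. Both are derived from the three-transvection theorem [SV, Theorem 1.2], which is in turn derived from Venkataramana's theorem on the two highest root groups [V, Theorem 3.5]. That route also needs the density theorem of [BH].

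### What is new

First, Theorem B replaces the words and matrices by a single coefficient of a power series. The last column of the table is the entire case-by-case calculation, and it is checked by multiplying by $f$.

Second, the proof bypasses the chain of results just described. We show that the set of directions of transvections in the group contains the span of any two orthogonal members. Linear algebra then produces a symplectic basis of such directions, and hence powers of all eight elementary matrices at once.

Some ingredients are borrowed. The cyclic vector $v$, the use of $\mathrm{SL}_2(\mathbb Z)$, and the use of commutators in a Heisenberg group come from [SV]. In Step 1 below, the choice of $z$ and of the operator $M$ comes from [BDN].

## 2. Two classical facts

Let $V$ be a four-dimensional $\mathbb Q$-vector space with a nondegenerate symplectic form $\langle\ ,\ \rangle$. For $x,y\in V$ define an operator $x\cdot y$ on $V$ by
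$$(x\cdot y)(u)=\tfrac12\big(\langle x,u\rangle y+\langle y,u\rangle x\big),$$
and write $x^2=x\cdot x$. This product is symmetric and bilinear, and $\gamma(x\cdot y)\gamma^{-1}=(\gamma x)\cdot(\gamma y)$ for $\gamma\in\mathrm{Sp}(V)$. The transvection along $x$ is
$$T_x=1+x^2:\ u\mapsto u+\langle x,u\rangle x.$$

A *symplectic basis* $e_1,e_1^*,e_2,e_2^*$ satisfies $\langle e_i,e_j^*\rangle=\delta_{ij}$ and $\langle e_1,e_2\rangle=\langle e_1^*,e_2^*\rangle=0$. It identifies $\mathrm{Sp}(V)$ with $\mathrm{Sp}_4(\mathbb Q)$. The usual eight *elementary matrices* of $\mathrm{Sp}_4(\mathbb Z)$, one for each root, are then
$$1+x^2\quad (x\in\{e_1,e_1^*,e_2,e_2^*\}),\qquad 1+2\,x\cdot y\quad(x\in\{e_1,e_1^*\},\ y\in\{e_2,e_2^*\}).$$

We use the following two facts. The second is also used in [S].

**Fact 1.** The matrices $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$ generate a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$. (Together with $-1$ they generate the principal congruence subgroup of level 2.)

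**Fact 2** (Tits [T]). For every $m\ge1$, the $m$-th powers of the eight elementary matrices generate a subgroup of finite index in $\mathrm{Sp}_4(\mathbb Z)$.

## 3. From two transvections to a symplectic basis

**Proposition.** *Let $\Gamma$ be a subgroup of $\mathrm{Sp}(V)$ containing a transvection $T_v$. Suppose that*

*(a) the orbit $\Gamma v$ is not contained in a union of two hyperplanes;*

*(b) some $w\in\Gamma v$ with $w\notin\mathbb Qv$ satisfies $\langle v,w\rangle\in\{0,\pm1,\pm2\}$.*

*Then, in a suitable symplectic basis, $\Gamma$ contains a subgroup of finite index in $\mathrm{Sp}_4(\mathbb Z)$.*

**Proof.** Call an operator $N$ *good* if $N\circ N=0$ and $1+mN\in\Gamma$ for some integer $m\ge1$. The same then holds for every multiple of $m$. Rational multiples and $\Gamma$-conjugates of good operators are good. We also have:

$(*)$ If $L\subset V$ is isotropic, the good operators in the span of $\{x\cdot y: x,y\in L\}$ form a vector space.

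Indeed, any operators $M,N$ in this span map $V$ into $L$ and kill $L$. So their products vanish, and $(1+mM)(1+mN)=1+m(M+N)$.

Put
$$S=\{x\in V: x^2\text{ is good}\}.$$
This set is stable under rational scaling. It contains $\Gamma v$, because $T_{\gamma v}=\gamma T_v\gamma^{-1}\in\Gamma$ for $\gamma\in\Gamma$.

**Step 1.** *If $x,y\in S$ are orthogonal, then $x\cdot y$ is good and $\mathbb Qx+\mathbb Qy\subset S$.*

We may assume $x,y\ne0$. By (a), some $z\in\Gamma v$ is orthogonal to neither. Rescale $x,y$ so that $\langle z,x\rangle=\langle z,y\rangle=1$, and put
$$e=x-y,\qquad p=x+y,\qquad q=T_zp=p+2z.$$
Then $e$ is orthogonal to $z,p,q$, and $\langle p,q\rangle=-4$.

The operator $M=e\cdot p=x^2-y^2$ is good by $(*)$. Hence so is $N=T_zMT_z^{-1}=e\cdot q$. The definition of the product gives
$$Me=Ne=0,\qquad Mq=-2e,\qquad Np=2e.$$
Therefore $MN=-e^2$ and $NM=e^2$, and every product of three factors from $\{M,N\}$ vanishes. For a suitable $m\geq1$, the group $\Gamma$ thus contains
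$$(1+mN)(1+mM)(1-mN)(1-mM)=1+m^2(NM-MN)=1+2m^2e^2.$$
So $e^2$ is good. By $(*)$, so is $x\cdot y=\frac12(x^2+y^2-e^2)$, and so is $(rx+sy)^2=r^2x^2+2rs\,x\cdot y+s^2y^2$ for all $r,s\in\mathbb Q$.

**Step 2.** *The plane $P=\mathbb Qv+\mathbb Qw$ lies in $S$.*

Let $c=\langle v,w\rangle$. If $c=0$, apply Step 1. Otherwise $V=P\oplus P^\perp$. For $x\in\mathbb Zv+\mathbb Zw$, the transvection $T_x$ is the identity on $P^\perp$. On $P$, in the basis $v,w$, it acts by a matrix in $\mathrm{SL}_2(\mathbb Z)$. For $T_v$ and $T_w$ these matrices are
$$\begin{pmatrix}1&c\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\-c&1\end{pmatrix}.$$
Since $c$ divides 2, they generate a subgroup of finite index by Fact 1. Hence a positive power of each such $T_x$ lies in $\Gamma$, that is, $x\in S$. Scaling gives $P\subset S$.

**Step 3.** *$S$ contains a symplectic basis.*

Every plane $Q\subset S$ meets some isotropic plane contained in $S$ in exactly a line. To see this, use (a) to choose $z\in S\setminus Q$, and choose a nonzero $x\in Q\cap z^\perp$. The isotropic plane $\mathbb Qx+\mathbb Qz$ lies in $S$ by Step 1, and it meets $Q$ in $\mathbb Qx$.

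Apply this twice, starting from $P$. We obtain isotropic planes $L,L'\subset S$ whose intersection is a line $\mathbb Qe_1$. By (a) and scaling, there is $e_1^*\in S$ with $\langle e_1,e_1^*\rangle=1$.

Choose nonzero vectors $e_2\in L$ and $e_2^*\in L'$ orthogonal to $e_1^*$. Neither lies in $L\cap L'=\mathbb Qe_1$, so they are independent. Both are also orthogonal to $e_1$, so they span the nondegenerate plane $(\mathbb Qe_1+\mathbb Qe_1^*)^\perp$. After rescaling $e_2^*$, the vectors $e_1,e_1^*,e_2,e_2^*$ form a symplectic basis contained in $S$.

**Conclusion.** For each vector $x$ of this basis, $x^2$ is good. For any two orthogonal vectors $x,y$ of the basis, $x\cdot y$ is good by Step 1. So $\Gamma$ contains a positive power of each of the eight elementary matrices, and Fact 2 applies. ∎

## 4. Proof of Theorem B

Let $\Gamma=\Gamma(f,g)$ and $\langle\ ,\ \rangle=\Omega$. Identify $V=\mathbb Q^4$ with the polynomials of degree at most 3, and let $\ell(u)$ be the coefficient of $X^3$ in $u$. Then
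$$Au=Xu-\ell(u)f,\qquad Bu=Xu-\ell(u)g.$$
In particular, $A$ is multiplication by $X$ modulo $f$. Put $v=(f-g)/X$. This is a polynomial of degree 2 that is invertible modulo $f$, and $Av=f-g$.

**The transvection.** The formulas above give $A^{-1}Bu=u+\ell(u)v$. This map preserves the pairing of $u$ with $X^3$, so
$$\langle u,v\rangle+\ell(u)\langle v,X^3\rangle=0\qquad\text{for all }u\in V.$$
By nondegeneracy $\langle v,X^3\rangle\ne0$. Rescale $\Omega$ so that this number is 1, which does not change $\mathrm{Sp}_\Omega(\mathbb Z)$. Then $\langle v,u\rangle=\ell(u)$, and so $T_v=A^{-1}B\in\Gamma$.

**The Taylor coefficients.** For $j\ge1$, the vector $r=A^jv$ is the remainder of $X^{j-1}(f-g)$ modulo $f$. So $r/f$ and $X^{j-1}(1-g/f)$ differ by a polynomial, and their expansions at infinity have the same coefficient of $X^{-1}$. For $r/f$ this coefficient is $\ell(r)$. For $X^{j-1}(1-g/f)$ it is $-c_j$, because $g/f$ is invariant under $X\mapsto1/X$. Hence
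$$\langle v,A^jv\rangle=-c_j\qquad(j\ge1).\tag{1}$$

**Condition (b).** Take $w=A^kv$. By (1), $\langle v,w\rangle\in\{0,\pm1,\pm2\}$. Suppose that $w=tv$ with $t\in\mathbb Q$. Since $v$ is invertible modulo $f$, the polynomial $f$ divides $X^k-t$, so $A^k=t$. Then $\det A=1$ forces $t=\pm1$, contrary to the hypothesis.

**Condition (a).** The vectors $v_i=A^iv$, for $0\le i\le3$, form a basis of $V$, again because $v$ is invertible modulo $f$. By (1) we have $\langle v_i,v_{i-1}\rangle=c_1$, which is nonzero since $\deg(f-g)=3$. For $n=(n_1,n_2,n_3)\in\mathbb Z^3$, the orbit $\Gamma v$ contains
$$z(n)=T_{v_3}^{n_3}T_{v_2}^{n_2}T_{v_1}^{n_1}v=(1+n_3v_3^2)(1+n_2v_2^2)(1+n_1v_1^2)\,v_0.$$
This is a polynomial in $n$. The coefficients of $1,\ n_1,\ n_1n_2,\ n_1n_2n_3$ are $v_0,\ c_1v_1,\ c_1^2v_2,\ c_1^3v_3$, and these span $V$. So for any nonzero linear forms $\lambda,\mu$ on $V$, the polynomials $\lambda(z(n))$ and $\mu(z(n))$ are nonzero. Their product is therefore nonzero at some $n\in\mathbb Z^3$, which proves (a).

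By the Proposition, $\Gamma$ contains a subgroup of finite index in the stabilizer in $\mathrm{Sp}(V)$ of some lattice in $V$. The stabilizers of any two lattices are commensurable, so $\Gamma$ has finite index in $\mathrm{Sp}_\Omega(\mathbb Z)$. This proves Theorem B, and with it Theorem A. ∎

## 5. Remarks

1. Rows 2–6 of the table are instances of the single identity
$$\frac{[a,b]}{[2,3]}=1+(a-2)X+(b-2a+1)X^2+2(a-b+1)X^3+(b-3)X^4+\cdots.$$
Thus every admissible pair $[2,3],[a,b]$ with $1\le b\le5$ gives an arithmetic group, however large $|a|$ is.

2. The divisibility condition in Theorem B cannot be dropped. For $f=X^4+1$ and $g=(X-1)^4$ one has $c_4=0$, but the group has infinite index by a theorem of Brav and Thomas [BT].
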